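\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Proper conflict-free degree-choosability of degenerate graphs\\ and $K_4$-minor free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume $G$ is a graph. A proper colouring of $G$ is conflict-free if every non-isolated vertex sees some colour exactly once on its neighbours. If $G$ has such a colouring from any lists of sizes $d_G(v)+k$, then we say $G$ is proper conflict-free $(\mathrm{degree}+k)$-choosable. Kashima, \v{S}krekovski and Xu conjectured that every connected $d$-degenerate graph other than $C_5$ is proper conflict-free $(\mathrm{degree}+d)$-choosable. This paper proves the conjecture for every $d\ge 3$. For $d=2$, we prove it for all $K_4$-minor free graphs, which was known for outerplanar graphs and for maximum degree at most $4$. For general $2$-degenerate graphs we prove it provided that vertices of degree $2$ have one extra colour.
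\end{abstract}

\section{Introduction}

Assume $G$ is a finite simple graph and $L$ assigns a list $L(v)$ of colours to each vertex $v$. An \emph{$L$-colouring} of $G$ is a proper colouring $\phi$ with $\phi(v)\in L(v)$ for all $v$. It is \emph{conflict-free} if for every non-isolated vertex $v$, some colour appears exactly once on the neighbourhood $N(v)$. Proper conflict-free colouring was introduced by Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{FLRS}. Caro, Petru\v{s}evski and \v{S}krekovski \cite{CPS} conjectured that $\Delta+1$ colours suffice for connected graphs of maximum degree $\Delta\ge3$. Kashima, \v{S}krekovski and Xu \cite{KSX1,KSX2} studied a local version, in which the size of a list depends on the degree $d_G(v)$ of its vertex.

\begin{definition}
A graph $G$ is \emph{proper conflict-free $(\mathrm{degree}+k)$-choosable} if it has a conflict-free $L$-colouring whenever $|L(v)|\ge d_G(v)+k$ for every vertex $v$.
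\end{definition}

The cycle $C_5$ needs five colours, and so it is not proper conflict-free $(\mathrm{degree}+2)$-choosable.

\begin{conj}[\cite{KSX1,KSX2}]\label{conj-two}
Every connected graph other than $C_5$ is proper conflict-free $(\mathrm{degree}+2)$-choosable.
\end{conj}

Conjecture \ref{conj-two} is known for subcubic graphs \cite{KSX1} and for outerplanar graphs \cite{KSX2}. The latter result is tight, as infinitely many connected outerplanar graphs are not proper conflict-free $(\mathrm{degree}+1)$-choosable \cite{KSX2}. Wang and Zhang \cite{WZ} verified the conjecture for $K_4$-minor free graphs of maximum degree at most $4$. After the work in \cite{KSX4,LYS,QSC}, it was verified by H.~Xu \cite{Xu} for graphs of maximum average degree less than $8/3$.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. A greedy argument shows that such a graph is proper conflict-free $(\mathrm{degree}+d+1)$-choosable \cite{KSX3}. It was conjectured that one colour can always be saved.

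\begin{conj}[Kashima, \v{S}krekovski and Xu; see \cite{KSX3,KSX4}]\label{conj-d}
For every positive integer $d$, every connected $d$-degenerate graph other than $C_5$ is proper conflict-free $(\mathrm{degree}+d)$-choosable.
\end{conj}

The case $d=1$ was proved in \cite{KSX3}. To our knowledge, the conjecture has remained open for every $d\ge 2$. For $d=3$, the conclusion is known for graphs of maximum degree at most $4$ \cite{KSX1} and for graphs of maximum average degree less than $10/3$ \cite{KSX4}. In this paper we prove the following two results.

\begin{theorem}\label{thm-deg}
Assume $d\ge 2$ and $G$ is $d$-degenerate. If $|L(v)|\ge d_G(v)+d$ for every vertex $v$, and $|L(v)|\ge5$ for every vertex $v$ of degree $2$, then $G$ has a conflict-free $L$-colouring. Hence Conjecture \ref{conj-d} holds for every $d\ge3$.
\end{theorem}

\begin{theorem}\label{thm-sp}
Every connected $K_4$-minor free graph other than $C_5$ is proper conflict-free $(\mathrm{degree}+2)$-choosable.
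\end{theorem}

Theorem \ref{thm-sp} removes the degree bound from the result of Wang and Zhang. It contains the result on outerplanar graphs, and so it is tight. Theorem \ref{thm-deg} has the following consequence, which improves $10/3$ to $4$, and improves the greedy bound for planar graphs.

\begin{cor}
Graphs of maximum average degree less than $4$, and in particular triangle-free planar graphs, are proper conflict-free $(\mathrm{degree}+3)$-choosable. All planar graphs are proper conflict-free $(\mathrm{degree}+5)$-choosable.
\end{cor}

One case of Conjecture \ref{conj-d} is not settled here: $d=2$, for graphs that have a $K_4$-minor. For these graphs Theorem \ref{thm-deg} uses five colours instead of four at vertices of degree $2$.

Our method comes from the work of Lo, Wang, Zhou and Zhu \cite{LWZZ} on truncated degree DP-colouring. They replace a two-terminal gadget by a \emph{coding}, which is a small set of forbidden pairs of colours on its terminals. The cost of the coding at a terminal is paid for by the edges joining that terminal to the gadget. In our setting a vertex has two relevant colours: its own, and one that appears exactly once on its neighbours. For Theorem \ref{thm-sp}, we code a short path by at most two forbidden pairs of this kind. For Theorem \ref{thm-deg}, the gadgets have one or two vertices and are coded by forbidden colours at a single terminal. Protecting one colour in each neighbourhood is the idea of the greedy argument in \cite{KSX3}. The only external results used in the proofs are Menger's theorem and the following one.

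\begin{theorem}[\cite{ERT}]\label{thm-ERT}
If $H$ is $2$-connected and is neither a complete graph nor an odd cycle, then $H$ has a proper colouring from any lists of sizes at least $d_H(v)$.
\end{theorem}

\section{Partial colourings and threads}

In this section we fix some notation and prove the lemmas on codings. From now on $G$ has no isolated vertex. A \emph{partial colouring} is an $L$-colouring of an induced subgraph of $G$.

\begin{definition}
Given a partial colouring, a vertex $v$ is \emph{settled} if some colour appears exactly once on $N(v)$. It is \emph{open} if it is not settled, it has an uncoloured neighbour, and at most one colour appears on $N(v)$. It is \emph{good} if it is settled or open.

Each good vertex $v$ has a \emph{guard} $g(v)$. If $v$ is settled, then $g(v)$ is a colour that appears exactly once on $N(v)$. If $v$ is open, then $g(v)$ is the colour on $N(v)$, or an arbitrary colour if no neighbour is coloured.
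\end{definition}

If a neighbour of a good vertex $v$ receives a colour other than $g(v)$, then $v$ is settled afterwards. We keep $g(v)$ if $v$ was already settled, and otherwise the new colour becomes $g(v)$. A colouring of all of $G$ is conflict-free if and only if every vertex is good.

For a good vertex $v$ with an uncoloured neighbour, let $\Gamma(v)$ be the set of colours that would leave $v$ not good if given to such a neighbour.

\begin{lem}\label{lem-good}
The following hold for every partial colouring.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $v$ is good and has an uncoloured neighbour, then $|\Gamma(v)|\le1$. Moreover, $\Gamma(v)=\emptyset$ if two colours each appear exactly once on $N(v)$, or if $d_G(v)\ge3$ and the coloured neighbours of $v$ have distinct colours.
\item If $v$ is not good and has at most four coloured neighbours, then either $d_G(v)\ge2$ and all neighbours of $v$ are coloured with one colour, or two colours each appear twice on $N(v)$.
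\end{enumerate}
\end{lem}

\begin{proof}
We have $\Gamma(v)\subseteq\{g(v)\}$. If two colours each appear exactly once, then one of them still does after one more neighbour is coloured. If $d_G(v)\ge 3$ and at most one neighbour is coloured, then $v$ is settled or open after one more neighbour is coloured. This proves (1). For (2), every colour that appears on $N(v)$ appears at least twice, and if at most one colour appears, then $v$ has no uncoloured neighbour.
\end{proof}

\begin{definition}
For $n\ge1$, an \emph{$n$-thread} from $w$ to $x$ is a path $wp_1\ldots p_nx$ in which every $p_i$ has degree $2$ in $G$. It is \emph{short} if $n\le3$. We also use the word thread for the set $\{p_1,\ldots,p_n\}$.
\end{definition}

Consider a short thread with $|L(p_i)|=4$ for all $i$. Suppose $x$ has colour $\xi$ and guard $g$. Let $c$ be a colour for $w$, where we require $c\ne\xi$ if $n=1$. A \emph{$c$-colouring} of the thread colours $p_1,\ldots,p_n$ from their lists so that any three consecutive vertices of $wp_1\ldots p_nx$ have distinct colours, and $p_n$ is not coloured $g$. It makes $x$ and all the $p_i$ settled. Let $O(c)$ be the set of colours of $p_1$ in the $c$-colourings.

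\begin{definition}
The \emph{coding} of the thread is the set of pairs $(c,f)$ with $O(c)=\{f\}$. For such a pair we say that $c$ \emph{forces} the thread, with \emph{forced colour} $f$. The set of colours that force the thread is denoted by $F$.
\end{definition}

Thus the coding lists the pairs (colour of $w$, guard of $w$) that the thread forbids. The next lemma is the key lemma for Theorem \ref{thm-sp}.

\begin{lem}\label{lem-key}
For every short thread the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item $O(c)\neq\emptyset$ for every $c$, and $|F|\le2$. If $n\le2$, then $F\subseteq L(p_1)-\{g\}$.
\item If $|F|=2$, then $n\le2$, and $F\subseteq O(c)$ for every $c\notin F$.
\item If $|F|=2$ and $n=1$, then both forced colours lie in $F$.
\item If $|F|=2$ and $n=2$, then both colours of $F$ have the same forced colour $f$. Moreover, $f\ne\xi$, $L(p_1)=F\cup\{\xi,f\}$ and $L(p_2)=F\cup\{\xi,g\}$.
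\end{enumerate}
\end{lem}

\begin{proof}
Let $Q=L(p_n)-\{\xi,g\}$. Then $|Q|\ge2$.

Assume $n=1$. Then $O(c)=Q-\{c\}$. So $F=Q$ if $|Q|=2$, and $F=\emptyset$ otherwise. All the assertions follow.

Assume $n=2$. The colour of $p_2$ is taken from $Q-\{c\}$. If $|Q-\{c\}|\ge2$, then $O(c)=L(p_1)-\{\xi,c\}$, which has at least two colours. Otherwise $|Q|=2$, $c\in Q$, and $O(c)=L(p_1)-(Q\cup\{\xi\})$. This set is non-empty, and it is a singleton exactly when $Q\cup\{\xi\}\subseteq L(p_1)$. So either $F=\emptyset$, or $F=Q$ and the lists are as in (4). In the latter case $O(c)=L(p_1)-\{\xi,c\}\supseteq F$ for $c\notin F$.

Assume $n=3$, and let $R=L(p_2)-\{\xi,c\}$. A colour $e\in L(p_1)-\{c\}$ lies in $O(c)$ unless $R=Q$, $|Q|=2$ and $e\in Q$. Hence $O(c)\ne\emptyset$. If $c\in F$, then $|Q|=2$ and $L(p_2)=Q\cup\{\xi,c\}$, which determines $c$. So $|F|\le1$.
\end{proof}

Longer threads forbid nothing.

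\begin{lem}\label{lem-long}
Let $wp_1\ldots p_nx$ be a thread with $n\ge4$ and $|L(p_i)|\ge4$ for all $i$. Suppose $w$ and $x$ are coloured and good, and the $p_i$ are uncoloured. Then the $p_i$ can be coloured so that all vertices of the path are settled.
\end{lem}

\begin{proof}
Delete the colour and the guard of $w$ from $L(p_1)$, and the colour of $w$ from $L(p_2)$. Do the same for $x$ with $L(p_n)$ and $L(p_{n-1})$. Let $H$ be the square of the path $p_1\ldots p_n$. Every $p_i$ has at least $d_H(p_i)$ colours left. As $n\ge4$, Theorem \ref{thm-ERT} applies to $H$, and a proper colouring of $H$ is as required.
\end{proof}

\section{$d$-degenerate graphs}

In this section we prove Theorem \ref{thm-deg}. Fix an order of $V(G)$ in which every vertex has at most $d$ earlier neighbours. The earlier neighbours of a vertex are its \emph{parents}, and the later ones are its \emph{children}.

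A colour $c\in L(w)$ is \emph{available} for an uncoloured vertex $w$ if $c$ does not appear on $N(w)$, and $c\notin\Gamma(v)$ for all $v\in N(w)$. We only use available colours. So the partial colouring stays proper, and every vertex stays good.

\begin{definition}
An uncoloured vertex is \emph{ready} if all its parents are coloured. An uncoloured vertex is \emph{tight} if it has degree at least $3$, it has exactly $d$ parents, and its coloured parents have distinct colours. A \emph{helper} of an uncoloured vertex $w$ is an uncoloured child $v$ such that $w$ is the only uncoloured parent of $v$ and $\Gamma(v)=\emptyset$.
\end{definition}

A vertex that is tight at some time was tight at all earlier times. By Lemma \ref{lem-good}(1),
\begin{equation}\label{eq-tight}
\Gamma(v)=\emptyset\quad\text{if $v$ is tight, has an uncoloured neighbour, and has no coloured child.}
\end{equation}

We say a partial colouring is \emph{safe} if every vertex is good, all parents of coloured vertices are coloured, and every tight ready vertex has a helper. The empty colouring is safe, because its ready vertices have no parents. So Theorem \ref{thm-deg} follows from the next lemma.

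\begin{lem}\label{lem-safe}
Every safe partial colouring with an uncoloured vertex extends to a larger safe partial colouring.
\end{lem}

\begin{proof}
Let $x$ be a ready vertex. Let $W$ be the set of tight vertices whose only uncoloured parent is $x$. No vertex of $W$ is a parent of another, so $W$ is independent. We colour only vertices of $W\cup\{x\}$. Hence at no time does an uncoloured vertex other than $x$ have a coloured child.

\medskip\noindent
\textbf{Step 1: The vertices of $W$.}
We treat the vertices $w\in W$ one by one, using the first rule that applies.
\begin{enumerate}[label=(R\arabic*)]
\item If $w$ is the last vertex of $W$ to be treated, $x$ is tight, and the coloured neighbours of $x$ have distinct colours, then $w$ is \emph{set aside}.
\item If $w$ has a tight child $v_w$ whose uncoloured parents all lie in $\{w,x\}$, then $w$ is \emph{postponed}. We fix one such $v_w$.
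\item Otherwise $w$ is \emph{advanced}: it receives an available colour.
\end{enumerate}
In (R3), $w$ has $d-1$ coloured neighbours. So at most $d-1+d_G(w)$ colours are excluded, and an available colour exists.

The vertices $v_w$ are distinct and lie outside $W$, because $w$ is the only uncoloured parent of $v_w$ other than $x$. No neighbour of $v_w$ other than $x$ is coloured after $v_w$ is chosen. At the end of Step 1, the coloured neighbours of any $w\in W$ are $d-1$ parents with distinct colours. Hence $\Gamma(w)=\emptyset$ for all $w\in W$, and $\Gamma(v_w)=\emptyset$ by \eqref{eq-tight}.

\medskip\noindent
\textbf{Step 2: The vertex $x$.}
If $w$ is postponed, $v_w$ is adjacent to $x$ and $d\le4$, then we code the gadget $\{w,v_w\}$ by the set of colours on $N(v_w)$. This set has $d-2\le2$ colours. We give $x$ an available colour that lies in none of these sets.

To see that such a colour exists, charge the excluded colours to the neighbours of $x$ as follows.
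\begin{itemize}
\item A parent is charged at most $2$, for its colour and its set $\Gamma$.
\item An advanced child is charged $1$, for its colour.
\item If $w$ is postponed and $v_w$ is adjacent to $x$, then these two children are together charged at most $2$. Any other postponed child is charged $0$.
\item A child that is set aside is charged $0$.
\item Every remaining child $v$ is charged $|\Gamma(v)|\le1$.
\end{itemize}
The total is at most $d_G(x)$ plus the number of parents of $x$. If $d_G(x)\le2$, or $x$ has fewer than $d$ parents, then this is less than $|L(x)|$. Otherwise the total is at most $d_G(x)+d$, and we need to save one colour. If two neighbours of $x$ have the same colour, then that colour has been counted twice. If not, then $x$ is tight. In this case, if $W\ne\emptyset$, then a child was set aside. If $W=\emptyset$, then nothing was coloured in Step 1, and the helper of $x$ is charged $0$. So $x$ can be coloured.

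Now $v_w$ is a helper of $w$ for every postponed $w$. Indeed, if $d\le4$ or $v_w$ is not adjacent to $x$, then $v_w$ is still tight, and \eqref{eq-tight} applies. Otherwise at least $d-3\ge2$ colours appear exactly once on $N(v_w)$.

\medskip\noindent
\textbf{Step 3: The vertex set aside.}
Suppose $w_0$ was set aside. It is now ready. If $w_0$ is not tight, we leave it uncoloured. We also leave it uncoloured if it is the only uncoloured parent of some tight vertex, which is then a helper by \eqref{eq-tight}. Otherwise we colour $w_0$. By (R1), at least $d\ge2$ colours appear exactly once on $N(x)$, and so $\Gamma(x)=\emptyset$. Hence at most $d+d_G(w_0)-1$ colours are excluded at $w_0$, and an available colour exists. As $w_0$ is not adjacent to any $v_w$, the helpers found in Step 2 are not affected.

\medskip
All vertices are still good, and all parents of coloured vertices are coloured. Let $y$ be a vertex that is now tight and ready. We show that $y$ has a helper.

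Assume $y$ was ready before Step 1. Then it had a helper $v$. Neither $v$ nor any neighbour of $v$ lies in $W\cup\{x\}$, because the only uncoloured parent of $v$ is $y\notin W\cup\{x\}$, and each child of $v$ has the uncoloured parent $v\ne x$. So $v$ is still a helper.

Assume $x$ was the only uncoloured parent of $y$ before Step 1. Then $y\in W$, and $y$ was postponed or set aside. We found a helper in Step 2 or Step 3.

In the remaining case, some parent of $y$ in $W$ has been coloured. Let $w$ be the one coloured last. Just before $w$ was coloured, $y$ was tight and its uncoloured parents lay in $\{w,x\}$. If $w$ was advanced, this contradicts the failure of (R2). If $w=w_0$, it contradicts the rule in Step 3.
\end{proof}

\section{$K_4$-minor free graphs}

The rest of the paper proves Theorem \ref{thm-sp}. Assume $G\ne C_5$ is a connected $K_4$-minor free graph with at least two vertices. We may assume that $|L(v)|=d_G(v)+2$ for every vertex $v$.

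\subsection{Valid partial colourings}

Let $\phi$ be a partial colouring. A \emph{piece} is a component $D$ of the subgraph induced by the uncoloured vertices. Its \emph{terminals} are the coloured vertices with a neighbour in $D$. Two kinds of pieces need special care.

\begin{definition}
A piece $D$ with a single terminal $x$ is a \emph{pentagon at $x$} if $G[D\cup\{x\}]\cong C_5$.

A piece $D=\{t,p_1,p_2,q_1,q_2\}$ with terminals $x,y$ is a \emph{bowtie} if $N(t)=\{x,y,p_1,q_1\}$, and $tp_1p_2x$ and $tq_1q_2y$ are threads. The bowtie is \emph{bad} if
\[
L(p_1)-L(p_2)=\{\phi(y)\}\quad\text{and}\quad L(q_1)-L(q_2)=\{\phi(x)\}.
\]
\end{definition}

A bowtie is joined to each terminal by two edges. It can be kept from being bad by forbidding at most one colour at either terminal.

\begin{definition}
A partial colouring $\phi$ is \emph{valid} if the following hold.
\begin{enumerate}[label=(V\arabic*)]
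\item Every coloured vertex is good.
\item Every piece $D$ has one or two terminals. If it has two terminals $x,y$, then $\phi(x)\ne\phi(y)$, the graph $G[D\cup\{x,y\}]+xy$ is $K_4$-minor free, and $D$ is neither a short thread nor a bad bowtie.
\item If there is a pentagon at an open vertex $x$, then $x$ is a terminal of a piece with two terminals.
\end{enumerate}
\end{definition}

Colouring a single vertex that is not a cut-vertex gives a valid partial colouring, because $G\ne C_5$. So Theorem \ref{thm-sp} follows from the next lemma.

\begin{lem}\label{lem-valid}
Every valid partial colouring with an uncoloured vertex extends to a larger valid partial colouring.
\end{lem}

The next two subsections prove Lemma \ref{lem-valid}. We choose one vertex $w$ and replace the short threads at $w$ by their codings. A colour of $w$ that forces few threads is then found by averaging.

\subsection{Coding the threads at a vertex}

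Choose a piece $D$, with two terminals if possible, and let $T$ be its set of terminals. By (V3), $D$ is not a pentagon at an open vertex. If $D$ is a thread between two terminals, then it is not short, and we finish by Lemma \ref{lem-long}. Assume this is not the case.

If $T=\{x\}$, let $w$ be a neighbour of $x$ in $D$. If $T=\{x,y\}$, let $w\in D$ separate $x$ from $y$ in $G[D\cup T]-xy$. Such a vertex exists. For otherwise, Menger's theorem gives two internally disjoint $x$-$y$-paths through $D$. These two paths, a path in $D$ joining them, and the edge $xy$ form a subdivision of $K_4$, contrary to (V2).

Each component of $D-w$ is adjacent to $w$ and to at most one terminal. The \emph{side} of a terminal $x$ consists of the components of $D-w$ adjacent to $x$, together with the edge $wx$ if it is present. Every side is non-empty. A component of $D-w$ that is not a short thread from $w$ to a terminal is called a \emph{remnant}. Let $r$ be the number of edges between $w$ and the remnants.

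We shall colour $w$ and all the short threads, so that the remnants become the new pieces. If $D'$ is a remnant on the side of $x$, then $G[D'\cup\{x,w\}]+xw$ is $K_4$-minor free. This is clear if $|T|=1$, as $wx$ is an edge. If $T=\{x,y\}$, then the edge $xw$ can be obtained from the edge $xy$ and a $y$-$w$-path in the side of $y$.

\medskip\noindent
\textbf{Fixing the guards.}
The coding of a thread depends on the guard of its terminal, which may change if the terminal is open. Call a terminal $x$ \emph{crowded} if it is open and its side contains two short threads, or a short thread and the edge $wx$. At each crowded terminal $x$, apply the first of the following rules that is applicable to its side.
\begin{enumerate}[label=(P\arabic*)]
\item If there is a $3$-thread, colour its vertex $p_3$.
\item If $wx$ is an edge, do nothing.
\item If there is a $1$-thread, colour its vertex $p_1$.
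\item Otherwise all the short threads are $2$-threads. Colour the vertex $p_2$ of one of them.
\end{enumerate}
In (P1), (P3) and (P4) we use a colour other than $\phi(x)$ and $g(x)$. There are at least two such colours. Then $x$ becomes settled, and the colour used becomes $g(x)$. In (P1) and (P4), the thread is replaced by a shorter thread that ends at the newly coloured vertex, whose guard is $\phi(x)$. In (P3), the thread is replaced by a coloured neighbour of $w$.

Each side now contributes at most one coloured neighbour of $w$. By (V2), and by using the choice available in (P3), we may assume that these neighbours have distinct colours. Let $B$ be the set of their colours, and let $m$ be the number of short threads now at $w$. Then
\[
d_G(w)=|B|+m+r .
\]
If any of (P1)--(P4) was applied, then $m\ge1$.

\medskip\noindent
\textbf{The colours for $w$.}
Let $A$ be obtained from $L(w)$ by deleting the following colours, for each terminal $x$.
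\begin{enumerate}[label=(\alph*)]
\item The colour $\phi(x)$, unless the side of $x$ originally consisted only of $2$-threads and $3$-threads.
\item The present guard $g(x)$, if $wx$ is an edge or if (P3) or (P4) was applied at $x$.
\item For each remnant on this side that will be a bowtie, at most one colour, so that the bowtie will not be bad.
\end{enumerate}
Note that $A\cap B=\emptyset$. Together, (a) and (b) delete at most one colour for a side, with two exceptions in which they delete at most two. The first is that the side contributes a coloured neighbour of $w$. The second is that (P4) was applied and the side contains a remnant.

Let $r'$ be obtained from $r$ by subtracting the number of bowties in (c) and the number of sides of the second exceptional kind. Then
\begin{equation}\label{eq-A}
|A|\ \ge\ m+r'+2-|T|.
\end{equation}
Each remnant is joined to $w$ by at least one edge, and each bowtie by two. Hence $r'$ is at least the number of edges from $w$ to remnants not adjacent to $T$, and in particular $r'\ge0$. Also $r'\ge1$ if $r\ge1$ and (P4) was not used.

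It follows that $A\neq\emptyset$. For otherwise $m=r=0$ and $|T|=2$, and then $D=\{w\}$ is a $1$-thread, contrary to (V2).

Suppose $w$ receives a colour $c\in A$. The colouring stays proper, the coloured neighbours of $w$ stay good, and $c\neq\xi$ for every $1$-thread. The end of each thread opposite to $w$ is now settled, or else only one of its neighbours is to be coloured. So the $m$ threads may be given $c$-colourings independently of each other.

Except under (P2), the guard at the end of each thread does not depend on $c$. So the thread has a fixed set $F$, as in Lemma \ref{lem-key}. Under (P2), the guard is $c$ itself and $n\le2$. Then the thread is never forced, by Lemma \ref{lem-key}(1), and we put $F=\emptyset$.

Once $w$ and the threads are coloured in this way, (V2) holds by (a) and (c). Condition (V1) holds at every vertex except possibly $w$. So does (V3): a terminal that is still open has had no neighbour coloured, so its side consists of remnants, and these are pieces with two terminals. It remains to obtain (V1) and (V3) at $w$.

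\subsection{Colouring the vertex $w$}

Choose $c\in A$ that forces the fewest threads, and let $j$ be their number. By Lemma \ref{lem-key}(1) and \eqref{eq-A},
\begin{equation}\label{eq-j}
j\le \frac{2m}{|A|}\le2 .
\end{equation}
If $j=2$, then $|A|=m$, and every thread has $|F|=2$ and $F\subseteq A$.

Colour $w$ with $c$, and give $c$-colourings to the $j$ forced threads. Now $w$ has $|B|+j\le4$ coloured neighbours. By Lemma \ref{lem-good}(2), there are three cases.

\medskip\noindent
\textbf{Case 1:} $w$ is good.

Each remaining thread has $|O(c)|\ge2$. We colour these threads one by one, so that $p_1$ avoids the current guard of $w$. Then $w$ stays good, and (V1) holds.

Suppose $w$ is still open at the end, and there is a pentagon at $w$. If $w$ has no coloured neighbour, then every side consists of remnants, and (V3) holds. Otherwise $w$ has at least two coloured neighbours, all of one colour. So $j\ge1$, as the colours in $B$ are distinct. Colouring an unforced thread would have made $w$ settled, so $j=m$. Now \eqref{eq-j} gives $|A|\le2$. But the pentagon gives $r'\ge2$, and so $|A|\ge3$ by \eqref{eq-A}, a contradiction.

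\medskip\noindent
\textbf{Case 2:} $d_G(w)\ge2$, and all neighbours of $w$ are coloured with one colour.

We show that this case does not occur. We have $r=0$, $j=m$ and $|B|\le1$.

Assume $T=\{x\}$. Then $B=\{\phi(x)\}$ and $|A|\ge m+1$. So $j=m=1$ by \eqref{eq-j}. Every colour of $A$ forces the thread, and hence $F=A$ and $|F|=2$. The forced colour is $\phi(x)\notin A$. By Lemma \ref{lem-key}, the thread is a $2$-thread whose end has a colour other than $\phi(x)$. So it was shortened by (P1). Therefore $D$ is a pentagon at a vertex that was open, contrary to the choice of $D$.

Assume $|T|=2$. If $d_G(w)=2$, then $D$ is a thread, which was excluded. So $|B|=1$ and $j=m=2$. Hence $|A|=2$, and both threads have $F=A$. Their forced colour lies in $B$, and so not in $A$. By Lemma \ref{lem-key}, both are $2$-threads. Consider the side that contributes no colour to $B$. It contains no remnant, no $1$-thread and no edge from $w$ to its terminal, and neither (P3) nor (P4) was applied to it. So no colour was deleted for this side, although \eqref{eq-A} allows for one. Thus $|A|\ge3$, a contradiction.

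\medskip\noindent
\textbf{Case 3:} Two colours each appear twice on $N(w)$.

In this case $|B|=j=2$, and the two forced colours are the two colours of $B$. Let $T=\{x,y\}$. Each side contributes a colour to $B$, so (P4) was not used. As $|A|=m$, we have $r'=0$, and hence $r=0$. In particular, there is no pentagon at $w$, and it suffices to make $w$ good.

\medskip\noindent
\textbf{Subcase 3.1:} $m\ge3$.

Take a thread that is not forced. By Lemma \ref{lem-key}(2), it has a $c$-colouring in which $p_1$ receives a colour of $F\subseteq A$. As $A\cap B=\emptyset$, this makes $w$ settled. We colour the other threads as in Case 1.

\medskip
In the remaining subcases $m=2$. Then $|L(w)|=6$, so $L(w)$ consists of $A$ and the four distinct colours $\phi(x),g(x),\phi(y),g(y)$. Here the guards are those used in (b). Both threads have $F=A$ and a forced colour outside $A$. So both are $2$-threads, and Lemma \ref{lem-key}(4) describes their lists.

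\medskip\noindent
\textbf{Subcase 3.2:} $m=2$, and neither (P1) nor (P3) was used.

Then $w$ is adjacent to $x$ and $y$, and $B=\{\phi(x),\phi(y)\}$. The forced colour of a thread differs from the colour of its end. So there is a thread $wp_1p_2x$ with forced colour $\phi(y)$, and a thread $wq_1q_2y$ with forced colour $\phi(x)$. We have
\[
L(p_1)=A\cup\{\phi(x),\phi(y)\}\quad\text{and}\quad L(p_2)=A\cup\{\phi(x),g(x)\}.
\]
Hence $L(p_1)-L(p_2)=\{\phi(y)\}$. By symmetry, $L(q_1)-L(q_2)=\{\phi(x)\}$. So $D$ is a bad bowtie, contrary to (V2).

\medskip\noindent
\textbf{Subcase 3.3:} $m=2$, and (P1) or (P3) was used, say at $x$.

Let $p$ be the vertex coloured by that rule. Its colour is $\delta=g(x)$. We select one of the two threads and call it $S$. Under (P1), $S$ is the thread that does not end at $p$; note that in this case $wx$ is an edge and $\delta\notin B$. Under (P3), $S$ is the thread whose forced colour is not $\delta$.

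Let $q_1$ be the neighbour of $w$ on $S$. Then $L(q_1)=A\cup\{\xi,f\}$, where $\xi\in\{\phi(x),\phi(y),g(y)\}$ and $f\ne\delta$. Therefore $\delta\notin L(q_1)$.

Uncolour $w$ and the two threads. Recolour $p$ with another colour $\delta'$ that avoids $\phi(x)$ and the original guard of $x$. Then $x$ is settled with guard $\delta'$. Colour $w$ with $\delta$. As $\delta\in L(w)$ differs from $\phi(x)$, $\delta'$, $\phi(y)$ and $g(y)$, the colouring is proper, and $x$, $y$ and the coloured neighbours of $w$ are good.

Give a $\delta$-colouring to the thread other than $S$. Now $w$ has three coloured neighbours and one uncoloured neighbour, so it is good by Lemma \ref{lem-good}(2). Since $\delta\notin L(q_1)$, Lemma \ref{lem-key}(1) shows that $\delta$ does not force $S$. So $S$ has a $\delta$-colouring in which $q_1$ avoids $g(w)$, and $w$ is then settled.

\medskip
This completes the proof of Lemma \ref{lem-valid}, and hence of Theorem \ref{thm-sp}. \qed

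\end{document}
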